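\documentclass[oneside,12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\rgen}{r_{\mathrm{gen}}}
\newcommand{\rmax}{r_{\mathrm{max}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}

\title{Varieties whose maximal rank is twice the generic rank}
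\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Blekherman and Teitler, the maximal rank with respect to an irreducible projective variety is at most twice the generic rank $g$. Buczyński, Han, Mella and Teitler asked whether this bound can always be lowered to $2g-1$ over an algebraically closed field. We show that it cannot: in characteristic zero, the value $2g$ is attained for every $g \geq 2$ by a projectively normal toric surface. This leads to the complete list of pairs of generic and maximal ranks. The bound is also attained by smooth linearly normal varieties, and by a suitable embedding of any smooth projective variety of dimension at least two.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

No matrix has larger rank than a general matrix of the same size. For tensors and for homogeneous polynomials this fails, and it is a basic problem to understand by how much. The natural setting is that of an irreducible nondegenerate variety $X \subseteq \P^N$ over an algebraically closed field of characteristic zero. The \textbf{rank} of a point of $\P^N$ is the least number of points of $X$ whose span contains it. We write $\rgen(X)$ for the rank of a general point and $\rmax(X)$ for the largest rank. Blekherman and Teitler \cite{BT15} proved that $\rmax(X) \leq 2\rgen(X)$. A rational normal curve of odd degree misses this bound by one, and Buczyński, Han, Mella and Teitler \cite[\S2.2]{BHMT18} posed the following open problem:

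\begin{question} \label{qu:main}
Does $\rmax(X) \leq 2\rgen(X)-1$ hold for every irreducible nondegenerate projective variety $X$?
\end{question}

We prove the following:
\begin{itemize}
\item[$\scriptstyle\blacktriangleright$] The answer to Question~\ref{qu:main} is negative, for every generic rank $g \geq 2$ and in every dimension $n \geq 2$. The smallest counterexample is a surface in $\P^5$, see Example~\ref{ex:seven}.
\item[$\scriptstyle\blacktriangleright$] The answer stays negative if $X$ is required to be smooth and linearly normal. It also stays negative if $X$ is required to be isomorphic to any given smooth projective variety of dimension at least two.
\end{itemize}

Two classes of varieties were known to satisfy the inequality in Question~\ref{qu:main}: curves, and homogeneous varieties in irreducible representations \cite[Theorems~13 and~15]{BHMT18}. The second class covers tensor rank and Waring rank. Over the real numbers, Blekherman and Sinn \cite[Theorem~2.10]{BS16} found curves whose maximal \emph{real} rank is twice the generic rank. By the result on curves just quoted, this equality is lost on passing to complex ranks.

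There is a parallel gap when the last proper secant variety is a hypersurface. In that case the general bound is $2\rgen(X)-1$ by \cite[Theorem~6]{BT15}, and \cite{BHMT18} lowers it to $2\rgen(X)-2$ for the same two classes. One family of surfaces closes both gaps.

\begin{thm}[Theorem~\ref{thm:toric}] \label{thm:toricIntro}
For every $k \geq 3$, there is a projectively normal toric surface $S_k \subseteq \P^{k+1}$ with
\[ \rgen(S_k) = \lceil k/2 \rceil \qquad\text{and}\qquad \rmax(S_k) = k. \]
If $k = 2g-1 \geq 5$, then the secant variety $\sigma_{g-1}(S_k)$ is a hypersurface.
\end{thm}

For $k = 2g$, both the dimension and the codimension are as small as possible: curves are excluded, and $\rmax(X) \leq \codim X+1$ by \cite[Proposition~5.1]{LT10}. The surfaces $S_k$ are cyclic quotients of the plane. They are not new, and were studied by Mezzetti and Miró-Roig \cite{MM18} in connection with Togliatti systems. Computing their ranks, we find that the two known inequalities are the only constraints once $\rgen \geq 2$:

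\begin{thm}[Corollary~\ref{cor:pairs}]
A pair of integers $(g,m)$ equals $(\rgen(X),\rmax(X))$ for some irreducible nondegenerate projective variety $X$ if and only if $g = m = 1$ or $2 \leq g \leq m \leq 2g$.
\end{thm}

The mechanism is that a linear projection whose center meets $X$ need not have a closed image. Ranks with respect to $X$ are then bounded below by ranks with respect to a non-closed set, in our case a rational normal curve with one point removed. Ranks with respect to open subsets go back to Białynicki-Birula and Schinzel \cite{BBS08} and Jelisiejew \cite{Jel14}, who used them to prove \emph{upper} bounds on Waring rank. Theorem~\ref{thm:open} shows that every such rank function is realized by a projective variety, apart from its values below~$2$.

We then turn to smooth varieties.

\begin{thm}[Theorems~\ref{thm:reembed} and~\ref{thm:linnormal}] \label{thm:smoothIntro}
Let $n = 2$ and $g \geq 4$, or let $n \geq 3$ and $g \geq 3$.
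\begin{itemize}
\item[$\scriptstyle\blacktriangleright$] Every smooth irreducible projective variety of dimension $n$ has a closed embedding into $\P^{2g+2n-1}$ with generic rank $g$ and maximal rank $2g$.
\item[$\scriptstyle\blacktriangleright$] There is a smooth irreducible linearly normal variety of dimension $n$ in $\P^{2g+2n-1}$ with generic rank $g$ and maximal rank $2g$.
\end{itemize}
\end{thm}

\section{Ranks and linear projections}

After fixing notation, we compute ranks with respect to a punctured rational normal curve and deduce a criterion for the equality $\rmax = 2\rgen$. We then explain why ranks with respect to arbitrary open subsets occur for projective varieties.

\subsection{Basic facts}

The base field $\K$ is algebraically closed of characteristic zero, and varieties are irreducible. For a finite-dimensional vector space $V$, the space of lines in $V$ is denoted $\P(V)$, and $\widehat X \subseteq V$ is the affine cone over a variety $X \subseteq \P(V)$. We call $X$ nondegenerate if $\widehat X$ spans $V$.

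\begin{definition}
Let $A \subseteq V$ be a spanning subset that is stable under multiplication by scalars. For $v \in V$, let $\rk_A(v)$ be the least $r \geq 0$ such that $v$ is a sum of $r$ elements of $A$. For a nondegenerate variety $X \subseteq \P(V)$, we set $\rk_X := \rk_{\widehat X}$.
\end{definition}

The cone over the \textbf{secant variety} $\sigma_r(X)$ is the closure of the image of the addition map $\widehat X^r \to V$. Thus $\rgen(X)$ is the least $r$ for which this map is dominant. We recall the bound of Blekherman and Teitler together with their proof.

\begin{lemma}[{\cite[Theorem~1]{BT15}}] \label{lem:BT}
Every nondegenerate variety $X \subseteq \P(V)$ satisfies $\rmax(X) \leq 2\rgen(X)$.
\end{lemma}

\begin{proof}
The vectors of rank $\rgen(X)$ contain a dense open set $O \subseteq V$. For any $v \in V$, the sets $O$ and $v-O$ meet, so $v$ is a sum of two elements of $O$.
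\end{proof}

To bound the generic rank, we use the easy direction of Terracini's lemma. Suppose that $X$ is embedded in $\P^N$ by sections $s_0,\ldots,s_N$ of a line bundle $H$, and let $x_1,\ldots,x_g$ be distinct smooth points of $X$. A linear form annihilates the tangent space of $\widehat X$ along the line $x_i$ exactly when the corresponding section vanishes to order two at $x_i$. Hence these $g$ tangent spaces span $\K^{N+1}$ if and only if $s_0,\ldots,s_N$ have linearly independent images in
\begin{equation} \label{eq:jets}
J(H;x_1,\ldots,x_g) := \bigoplus_{i=1}^g H \otimes \O_{X,x_i}/\mathfrak m_{x_i}^2 .
\end{equation}
In that case the addition map $\widehat X^g \to \K^{N+1}$ has a surjective differential at a smooth point. So $X$ is nondegenerate and $\rgen(X) \leq g$.

We also need the following standard interpolation fact.

\begin{lemma} \label{lem:jets}
Let $L$ be a very ample line bundle on a smooth projective variety $X$, and let $x_1,\ldots,x_g \in X$ be distinct. For $e \geq 2g-1$, the restriction map $H^0(X,L^{\otimes e}) \to J(L^{\otimes e};x_1,\ldots,x_g)$ is surjective.
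\end{lemma}

\begin{proof}
Fix $i$. For each $j \neq i$, choose $s_j \in H^0(X,L)$ vanishing at $x_j$ but not at $x_i$, and choose $s \in H^0(X,L)$ not vanishing at $x_i$. The sections $h\, s^{e-2g+1}\prod_{j \neq i}s_j^2$ with $h \in H^0(X,L)$ map onto the $i$-th summand and to zero in all others.
\end{proof}

\subsection{The punctured rational normal curve}

For $k \geq 2$, put
\[ \nu(t) := (1,t,\ldots,t^{k-1}) \in \K^k, \qquad A_k := \{\lambda\,\nu(t) \mid \lambda,t \in \K\}, \qquad \nu_\infty := (0,\ldots,0,1). \]
The set $A_k$ is the cone over the rational normal curve of degree $k-1$ with the point $[\nu_\infty]$ removed. We abbreviate $\rho_k := \rk_{A_k}$.

\begin{lemma} \label{lem:curve}
We have $\rho_k(w) \leq k$ for all $w \in \K^k$, and $\rho_k(\nu_\infty) = k$. For $r \geq 1$, the closure of $\{w \mid \rho_k(w) \leq r\}$ is irreducible of dimension $\min\{2r,k\}$.
\end{lemma}

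\begin{proof}
Identify linear forms on $\K^k$ with polynomials $p$ of degree at most $k-1$, so that $p$ takes the value $p(t)$ on $\nu(t)$. A non-zero $p$ has at most $k-1$ roots, so any $k$ distinct vectors $\nu(t)$ form a basis. This gives $\rho_k \leq k$.

Suppose that $\nu_\infty = \sum_{i=1}^r \lambda_i\nu(t_i)$ with $r \leq k-1$. A monic polynomial of degree $k-1$ vanishing at all $t_i$ takes the value $1$ on the left and the value $0$ on the right, a contradiction.

Finally, consider the map $\K^{2r} \to \K^k$, $(\lambda_i,t_i)_i \mapsto \sum_i \lambda_i\nu(t_i)$. If the $\lambda_i$ are non-zero and the $t_i$ are distinct, then the image of its differential is spanned by the vectors $\nu(t_i)$ and $\nu'(t_i)$. The annihilator of this span consists of the multiples of $\prod_i(t-t_i)^2$ of degree at most $k-1$. Hence the differential has rank $\min\{2r,k\}$.
\end{proof}

\begin{prop} \label{prop:criterion}
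Let $g \geq 2$, let $X \subseteq \P(V)$ be a variety, and assume that
\begin{enumerate}
\item there is a linear surjection $\pi \colon V \to \K^{2g}$ with $\pi(\widehat X) \subseteq A_{2g}$, and
\item the tangent spaces of $\widehat X$ at some $g$ smooth points span $V$.
\end{enumerate}
Then $X$ is nondegenerate, $\rgen(X) = g$ and $\rmax(X) = 2g$.
\end{prop}

\begin{proof}
By (2), $X$ is nondegenerate and $\rgen(X) \leq g$. Choose $v \in V$ with $\pi(v) = \nu_\infty$. Applying $\pi$ to a shortest decomposition of $v$ and using Lemmas~\ref{lem:BT} and~\ref{lem:curve}, we obtain
\[ 2g = \rho_{2g}(\nu_\infty) \leq \rk_X(v) \leq \rmax(X) \leq 2\rgen(X) \leq 2g. \qedhere \]
\end{proof}

\begin{remark}
Let $W_m$ be the closure of the set of points of rank $m$. By \cite[Theorem~12]{BHMT18}, a variety of generic rank $g$ satisfies $\codim W_{g+j} \geq 2j-1$ for $j \geq 1$. In Proposition~\ref{prop:criterion}, the locus $W_{2g}$ contains the linear space $\P(\pi^{-1}(\K\nu_\infty))$ of codimension $2g-1$. It is therefore as large as this bound permits.
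\end{remark}

\subsection{Ranks with respect to open subsets}

One might expect projective varieties to satisfy better rank bounds than their open subsets. The next result shows why they do not. Its proof replaces the open subset by an affine bundle over it, as in Jouanolou's device \cite{Jou73}. The later sections do not depend on it.

\begin{thm} \label{thm:open}
Let $Y \subseteq \P(W)$ be a nondegenerate variety of positive dimension, let $Y^\circ \subseteq Y$ be a dense open subset, and let $A \subseteq W$ be the cone over $Y^\circ$. There are a vector space $U$ and a nondegenerate projective variety $X \subseteq \P(W \oplus U)$ such that
\[ \rk_X(w,u) = \rk_A(w) \qquad \text{for all $(w,u) \in W \oplus U$ with $\rk_A(w) \geq 2$.} \]
\end{thm}

\begin{proof}
Choose a tuple $h = (h_1,\ldots,h_s)$ of forms of a common degree $e$ whose zero set in $Y$ is $Y \setminus Y^\circ$. Put $f(w) := h(w) \otimes w \in \K^s \otimes W$. Fix coordinates on $W$, and let $c \colon W \to W$ raise each coordinate to the power $e+2$. With $U := \Hom(\K^s \otimes W,W)$, consider
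\[ Z := \{(w,u) \in (A \setminus \{0\}) \times U \mid u(f(w)) = c(w)\}. \]
Since $f$ has no zeros on $A \setminus \{0\}$, this is a locally trivial affine bundle over an irreducible base, so $Z$ is irreducible. The equation is homogeneous in $(w,u)$, so the closure of $Z$ is the cone over a projective variety $X$.

Every $(w,u) \in \widehat X$ satisfies $w \in \widehat Y$ and $u(f(w)) = c(w)$. If $w \neq 0$, then $c(w) \neq 0$, hence $f(w) \neq 0$ and $w \in A$. Thus $\widehat X$ projects into $A$, which gives the inequality ``$\geq$''.

Let $w_1,w_2 \in A$ be linearly independent. Then $f(w_1)$ and $f(w_2)$ are linearly independent, so the subspaces $\{u \mid u(f(w_i)) = 0\}$ for $i = 1,2$ add up to $U$. The fibers of $Z$ over $w_1$ and $w_2$ are translates of these subspaces, so they also add up to $U$. In particular, $X$ is nondegenerate. In a shortest decomposition $w = w_1+\ldots+w_r$ with $w_i \in A$ and $r \geq 2$, the vectors $w_1,w_2$ are linearly independent. Lift $w_3,\ldots,w_r$ to $Z$ arbitrarily. For any $u \in U$, we can then lift $w_1,w_2$ so that the sum of all lifts is $(w,u)$.
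\end{proof}

\section{Toric surfaces of extremal rank}

For the punctured rational normal curve, the variety in Theorem~\ref{thm:open} can be replaced by a surface. We compute the ranks with respect to this surface and then determine all pairs of generic and maximal ranks.

\subsection{Cyclic quotients of the plane}

Let $k \geq 3$ and $d := 2k-1$. Define $S_k \subseteq \P^{k+1}$ as the image of $\P^2$ under the monomials
\begin{equation} \label{eq:monomials}
w_i := (xz)^i\,y^{d-2i} \quad (0 \leq i \leq k-1), \qquad u := x^d, \qquad v := z^d .
\end{equation}
They have no common zero and are linearly independent, so $S_k$ is a nondegenerate toric surface. We write the vectors of the ambient space as $(w,u,v) \in \K^k \times \K^2$.

\begin{lemma} \label{lem:cone}
The surface $S_k$ is projectively normal, and
\[ \widehat{S}_k = \big(\{0\} \times \K^2\big) \;\cup\; \{(\lambda\,\nu(t),u,v) \mid \lambda \neq 0,\ t \in \K,\ uv = \lambda^2t^d\}. \]
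\end{lemma}

\begin{proof}
The cone $\widehat S_k$ is the image of $\K^3$ under \eqref{eq:monomials}. Since $d$ is odd, every $w_i$ is divisible by $y$. So the plane $y = 0$ maps onto $\{0\} \times \K^2$. For $y \neq 0$, put $\lambda := y^d$ and $t := xz/y^2$. Then $w = \lambda\nu(t)$ and $uv = \lambda^2t^d$.

Conversely, let $\lambda \neq 0$ and $uv = \lambda^2t^d$. Choose $d$-th roots $x,y,z$ of $u,\lambda,v$. Then $(xz)^d = (ty^2)^d$, and after multiplying $x$ by a $d$-th root of unity we have $xz = ty^2$. This proves the description of the cone.

Let $R \subseteq \K[x,y,z]$ be spanned by the monomials $x^ay^bz^c$ with $a-c \equiv a+b+c \equiv 0 \pmod d$. It is the invariant ring of a finite diagonal group, hence normal. We check that the monomials \eqref{eq:monomials} generate $R$. After removing factors $x^d,y^d,z^d$, a monomial of $R$ has the form $(xz)^iy^b$ with $i,b \leq d-1$ and $2i+b \in \{0,d,2d\}$. In degree $d$, it is $w_i$. In degree $2d$, we can write $i = i_1+i_2$ with $0 \leq i_1,i_2 \leq k-1$, and it is $w_{i_1}w_{i_2}$.
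\end{proof}

\begin{lemma} \label{lem:lift}
Let $w = \sum_{i=1}^r \lambda_i\nu(t_i)$ with non-zero $\lambda_i$ and distinct $t_i$, and let $(u,v) \in \K^2$. If $r \geq 3$, or if $r = 2$ and $uv \neq 0$, then $(w,u,v)$ is a sum of $r$ elements of $\widehat S_k$.
\end{lemma}

\begin{proof}
Put $c_i := \lambda_i^2t_i^d$. By Lemma~\ref{lem:cone}, it suffices to write $(u,v) = \sum_i (u_i,v_i)$ with $u_iv_i = c_i$.

Let $r = 2$ and $uv \neq 0$. Set $\alpha := uv+c_1-c_2$, choose a root $u_1$ of the quadratic equation $vu_1^2-\alpha u_1+uc_1 = 0$, and put $v_1 := (\alpha-vu_1)/u$. Then $u_1v_1 = c_1$ and
\[ (u-u_1)(v-v_1) = uv-\alpha+c_1 = c_2 . \]

Let $r \geq 3$. At most one $t_i$ is zero, so we may assume that $c_3 \neq 0$. Take $(u_i,v_i) := (1,c_i)$ for $i \geq 4$ and $(u_3,v_3) := (s,c_3/s)$. For general $s$, both coordinates of $(u,v)-\sum_{i \geq 3}(u_i,v_i)$ are non-zero, and the first case applies.
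\end{proof}

\begin{thm} \label{thm:toric}
Let $k \geq 3$. Then $\rk_{S_k}(w,u,v) = \rho_k(w)$ whenever $\rho_k(w) \geq 3$, and all other vectors have rank at most $3$. For $r \geq 2$, we have $\dim \sigma_r(S_k) = \min\{2r,k\}+1$. In particular,
\[ \rgen(S_k) = \lceil k/2 \rceil \qquad\text{and}\qquad \rmax(S_k) = k, \]
and $\sigma_{g-1}(S_k)$ is a hypersurface if $k = 2g-1 \geq 5$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:cone}, the projection $(w,u,v) \mapsto w$ maps $\widehat S_k$ onto $A_k$, and its kernel is contained in $\widehat S_k$. Therefore
\[ \rho_k(w) \leq \rk_{S_k}(w,u,v) \leq \rho_k(w)+1 . \]
A shortest decomposition of $w$ has non-zero $\lambda_i$ and distinct $t_i$. So Lemma~\ref{lem:lift} gives equality on the left when $\rho_k(w) \geq 3$. This proves the first statement, and Lemma~\ref{lem:curve} yields $\rmax(S_k) = k$.

For $r \geq 2$, the left inequality and Lemma~\ref{lem:lift} show that the cone over $\sigma_r(S_k)$ is $\overline{\{\rho_k \leq r\}} \times \K^2$. By Lemma~\ref{lem:curve}, it has dimension $\min\{2r,k\}+2$. The remaining claims follow, since $S_k \neq \P^{k+1}$.
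\end{proof}

\begin{ex} \label{ex:seven}
The surface $S_4$ is the image of
\[ \P^2 \to \P^5, \qquad [x:y:z] \mapsto [\,y^7 : xy^5z : x^2y^3z^2 : x^3yz^3 : x^7 : z^7\,]. \]
A general point of $\P^5$ lies on a secant line of $S_4$, but $q = [0:0:0:1:0:0]$ is not in the span of any three points of $S_4$. To see the latter directly, note that any three points of $\P^2$ lie on a curve of the form
\[ y\,(xz-t_1y^2)(xz-t_2y^2)(xz-t_3y^2) = 0 . \]
This curve is the pullback of a hyperplane. The hyperplane misses $q$, because the coefficient of $x^3yz^3$ is $1$.
\end{ex}

\subsection{Pairs of generic and maximal ranks}

Let $X_i \subseteq \P(V_i)$ be nondegenerate varieties for $i = 1,2$. Their join is the variety $X \subseteq \P(V_1 \oplus V_2)$ with cone $\widehat X_1 \times \widehat X_2$. Both cones contain $0$, so
\begin{equation} \label{eq:join}
\rk_X(v_1,v_2) = \max\{\rk_{X_1}(v_1),\rk_{X_2}(v_2)\}.
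\end{equation}
Taking $X_1 = S_{2g}$ and $X_2 = \P(V_2)$ gives varieties with $\rgen = g$ and $\rmax = 2g$ in all dimensions $n \geq 3$, for every $g \geq 2$.

\begin{cor} \label{cor:pairs}
There is a nondegenerate projective variety $X$ with $\rgen(X) = g$ and $\rmax(X) = m$ if and only if $g = m = 1$ or $2 \leq g \leq m \leq 2g$.
\end{cor}

\begin{proof}
If $\rgen(X) = 1$, then $X$ is the whole ambient space and $\rmax(X) = 1$. Together with Lemma~\ref{lem:BT}, this shows that the condition is necessary.

Let $2 \leq g \leq m \leq 2g$. The variety $X_1$ of $g \times g$ matrices of rank one has generic and maximal rank $g$, which settles the case $m = g$. If $m > g$, then $m \geq 3$ and $\rgen(S_m) = \lceil m/2 \rceil \leq g$. By \eqref{eq:join}, the join of $X_1$ and $S_m$ has generic rank $g$ and maximal rank $m$.
\end{proof}

\section{Smooth constructions}

We now construct smooth varieties to which Proposition~\ref{prop:criterion} applies. The first construction prescribes the abstract variety, and the second one uses a complete linear system. Throughout, we fix integers $n \geq 2$ and $g$ with
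\begin{equation} \label{eq:range}
g(n-1) \geq 2n .
\end{equation}
This means $g \geq 4$ for $n = 2$, and $g \geq 3$ for $n \geq 3$.

A space of sections of a line bundle $H$ \textbf{separates} a subscheme $Z$ of length two if it maps onto $H^0(Z,H|_Z)$. It defines a closed embedding of a projective variety of positive dimension if and only if it separates all such subschemes \cite[Proposition~II.7.3]{Har77}.

\subsection{Constructions by re-embedding}

\begin{thm} \label{thm:reembed}
Let $X$ be a smooth projective variety of dimension $n$, let $L$ be a very ample line bundle on $X$, and assume \eqref{eq:range}. Then a linear subsystem of $|L^{\otimes 2g}|$ embeds $X$ into $\P^{2g+2n-1}$ as a nondegenerate variety with generic rank $g$ and maximal rank $2g$.
\end{thm}

\begin{proof}
Put $H := L^{\otimes 2g}$. Choose linearly independent $a,b \in H^0(X,L)$, and let $t := b/a$. We consider the sections
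\[ w_i := a^{2g-i}b^i \quad (0 \leq i \leq 2g-1), \qquad u_1,\ldots,u_{2n} \in H^0(X,H), \]
where $u = (u_1,\ldots,u_{2n})$ is general. The vector $(w_0,\ldots,w_{2g-1})$ is zero where $a = 0$, and it equals $a^{2g}\nu(t)$ elsewhere. So condition~(1) of Proposition~\ref{prop:criterion} holds as soon as these sections define an embedding.

The subschemes $Z \subseteq X$ of length two form an irreducible variety of dimension $2n$. Let $r(Z) \in \{0,1,2\}$ be the dimension of the span of the $w_i$ in $H^0(Z,H|_Z)$. Since $H$ is very ample, $H^0(X,H)$ maps onto this two-dimensional space. We distinguish three cases.
\begin{itemize}
\item[$\scriptstyle\blacktriangleright$] If $r(Z) = 2$, then $Z$ is separated. This is the case for general $Z$, because $t$ is not constant.
\item[$\scriptstyle\blacktriangleright$] The $Z$ with $r(Z) = 1$ therefore form a family of dimension at most $2n-1$. Such a $Z$ fails to be separated only if all $u_j|_Z$ lie in a given line. This condition on $u$ has codimension $2n$.
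\item[$\scriptstyle\blacktriangleright$] The $Z$ with $r(Z) = 0$ are supported on the divisor $a = 0$, so they form a family of dimension at most $2n-2$. Such a $Z$ fails to be separated only if the $2 \times 2n$ matrix $(u_j|_Z)_j$ has rank at most one. This condition on $u$ has codimension $2n-1$.
\end{itemize}
In the last two cases, the codimension exceeds the dimension of the family. Hence a general $u$ gives a closed embedding.

It remains to verify condition~(2). Choose points $x_1,\ldots,x_g$ with $a(x_i) \neq 0$ at which $t$ takes distinct values and $dt$ does not vanish. Let $J := J(H;x_1,\ldots,x_g)$ be as in \eqref{eq:jets}. A linear combination of the $w_i$ has the form $a^{2g}p(t)$ with $\deg p \leq 2g-1$. If it maps to zero in $J$, then $p$ has $g$ double roots, so $p = 0$. Thus the $w_i$ are linearly independent in $J$.

By Lemma~\ref{lem:jets}, the map $H^0(X,H) \to J$ is surjective, and \eqref{eq:range} gives $\dim J = g(n+1) \geq 2g+2n$. For general $u$, all $2g+2n$ sections are therefore linearly independent in $J$. This is condition~(2).
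\end{proof}

\begin{ex}
There is an embedding $\P^2 \hookrightarrow \P^{11}$ by forms of degree $8$ with generic rank $4$ and maximal rank $8$. There is also an embedding $\P^3 \hookrightarrow \P^{11}$ by forms of degree $6$ with generic rank $3$ and maximal rank $6$. So the bound $2g-1$ of \cite{BHMT18} for Veronese varieties does not extend to their isomorphic projections.
\end{ex}

\subsection{Constructions from a non-reduced fiber}

The previous construction depends on leaving out the section $b^{2g}$. To exclude this section from a complete linear system, we use a pencil with a non-reduced member.

\begin{lemma} \label{lem:surface}
There are a smooth projective surface $Q$, a closed subset $F \subseteq Q$ of dimension one with $Q \setminus F \cong \A^1 \times \P^1$, and a line bundle $M$ on $Q$ with the following property. The space $H^0(Q,M)$ has a basis $w_0,\ldots,w_{2g-1}$ such that all $w_i$ vanish on $F$, while on $Q \setminus F$ the section $w_0$ has no zeros and $w_i = t^iw_0$. Here $t$ is the coordinate on $\A^1$.
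\end{lemma}

\begin{proof}
Let $[a:b]$ be the coordinates on the first factor of $\P^1 \times \P^1$, and let $t := b/a$. Blow up a point of the fiber $a = 0$, and then blow up the node of the resulting reducible fiber. We obtain a surface $Q$ and a morphism $\tau \colon Q \to \P^1$ with $\tau_*\O_Q = \O_{\P^1}$. Its fiber over $a = 0$ is a divisor $E_1+E_2+2E$, where $E$ is the second exceptional curve.

Let $F$ be the support of this fiber, and put $M := \tau^*\O(2g) \otimes \O_Q(-E)$. The sections of $M$ are the binary forms of degree $2g$ whose pullback vanishes on $E$, that is, the forms divisible by $a$. A basis is given by $w_i := a^{2g-i}b^i$ for $0 \leq i \leq 2g-1$. As a section of $M$, each $w_i$ vanishes on $(E_1+E_2+2E)-E$, and this divisor still has support $F$. The assertions on $Q \setminus F$ are clear.
\end{proof}

Put $\ell := 2n$, and consider the projective bundle
\[ P := \Proj \Sym\big(M \oplus \O_Q^{\oplus \ell}\big) \to Q, \qquad H := \O_P(1). \]
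The variety $P$ is smooth of dimension $\ell+2$. The summands give sections $\eta$ of $H \otimes M^{-1}$ and $u_1,\ldots,u_\ell$ of $H$, which restrict to homogeneous coordinates on each fiber. The sections
\[ \eta w_0,\ \ldots,\ \eta w_{2g-1},\ u_1,\ \ldots,\ u_\ell \]
form a basis of $H^0(P,H)$. Let $D \subseteq P$ be the zero set of $\eta w_0$. It is the union of $\{\eta = 0\}$ and the preimage of $F$, so all $\eta w_i$ vanish on $D$. The functions $y_j := u_j/(\eta w_0)$ identify $P \setminus D$ with $\A^1 \times \P^1 \times \A^\ell$. On this open set, the map given by $|H|$ is
\begin{equation} \label{eq:chart}
(t,s,y) \mapsto [\nu(t):y] \in \P^{2g+\ell-1}.
\end{equation}

\begin{lemma} \label{lem:bad}
The subschemes $Z \subseteq P$ of length two that are not separated by $H^0(P,H)$ form a family of dimension at most $\ell+3$.
\end{lemma}

\begin{proof}
The set $\Sigma := \{u_1 = \ldots = u_\ell = 0\}$ is a section of $P \to Q$ on which $\eta$ has no zeros. The base locus of $|H|$ is $B := \Sigma \cap D \cong F$, which has dimension one. So the $Z$ meeting $B$ form a family of dimension at most $1+\dim P = \ell+3$. Assume from now on that $Z$ is disjoint from $B$ and not separated.

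\emph{Case 1: $Z$ is disjoint from $D$.} By \eqref{eq:chart}, $Z$ is contained in one of the curves $\{t\} \times \P^1 \times \{y\}$. These subschemes form a family of dimension $(\ell+1)+2$.

\emph{Case 2: $Z$ consists of a point $z_1 \in D$ and a point $z_2 \notin D$.} The section $\eta w_0$ vanishes at $z_1$ but not at $z_2$, and some $u_j$ does not vanish at $z_1$. So $Z$ is separated, and this case does not occur.

\emph{Case 3: $Z$ is supported on $D$.} Then $Z$ is disjoint from $\Sigma$. Since the $u_j$ do not separate it, $Z$ is contained in a fiber of $[u_1:\ldots:u_\ell] \colon P \setminus \Sigma \to \P^{\ell-1}$. Each fiber is the total space of a line bundle on $Q$, hence a smooth threefold, and it meets $D$ in a set of dimension two. Pairs of points of this set depend on $4$ parameters. A point of this set together with a tangent direction of the threefold also depends on $2+2$ parameters. In total, we obtain dimension at most $(\ell-1)+4$.
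\end{proof}

\begin{thm} \label{thm:linnormal}
Assume \eqref{eq:range}. There is a smooth, nondegenerate, linearly normal variety $X \subseteq \P^{2g+2n-1}$ of dimension $n$ with generic rank $g$ and maximal rank $2g$.
\end{thm}

\begin{proof}
Let $L$ be a sufficiently high power of a very ample line bundle on $P$. By Lemma~\ref{lem:jets}, the values and first derivatives of a section of $L$ can be prescribed at any $g$ points. By Serre duality and Serre vanishing \cite[Theorem~III.7.6]{Har77}, we may also assume that
\begin{equation} \label{eq:vanishing}
H^i(P,H \otimes L^{-j}) = 0 \qquad \text{for all $i < \dim P$ and $j \geq 1$.}
\end{equation}
Put $c := \dim P-n = n+2$. For $f \in H^0(P,L)^c$, let $X_f \subseteq P$ be the zero scheme of $f$. For general $f$, it is smooth and irreducible of dimension $n$ by Bertini's theorem.

For a fixed subscheme $Z$ of length two, the condition $Z \subseteq X_f$ has codimension $2c = \ell+4$ in $H^0(P,L)^c$. By Lemma~\ref{lem:bad}, a general $X_f$ is therefore embedded into $\P^{2g+2n-1}$ by $H^0(P,H)$.

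The Koszul complex resolves the ideal sheaf $\mathcal I$ of $X_f$ by sums of copies of $L^{-1},\ldots,L^{-c}$. For $i \in \{0,1\}$ and $1 \leq j \leq c$, the group $H^{i+j-1}(P,H \otimes L^{-j})$ vanishes by \eqref{eq:vanishing}, because $c < \dim P$. Hence $H^0(P,\mathcal I \otimes H) = H^1(P,\mathcal I \otimes H) = 0$, and the restriction $H^0(P,H) \to H^0(X_f,H|_{X_f})$ is bijective.

We have found a dense open set $\Omega \subseteq H^0(P,L)^c$ for which $X_f$ is embedded as a smooth, nondegenerate, linearly normal variety. The vector $(\eta w_0,\ldots,\eta w_{2g-1})$ is zero on $D$ and a multiple of $\nu(t)$ elsewhere. So all these varieties satisfy condition~(1) of Proposition~\ref{prop:criterion}.

For condition~(2), consider
\[ I := \{(f,x_1,\ldots,x_g) \mid x_1,\ldots,x_g \in P \setminus D \text{ distinct},\ f(x_1) = \ldots = f(x_g) = 0\}. \]
By the choice of $L$, this is a vector bundle over the variety of $g$-tuples of distinct points of $P \setminus D$. In particular, $I$ is irreducible. Let $I_1 \subseteq I$ be the open subset where $f \in \Omega$. It is non-empty, since a nondegenerate $X_f$ is not contained in $D$. Let $I_2 \subseteq I$ be the open subset where $df$ has rank $c$ at each $x_i$, and where the vectors $(\nu(t),y)$ at the points $x_i$, together with their derivatives along $\ker df(x_i)$, span $\K^{2g} \times \K^\ell$.

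We claim that $I_2$ is non-empty. By \eqref{eq:range}, there are subspaces $U_1,\ldots,U_g \subseteq \K^\ell$ of dimension $n-1$ with sum $\K^\ell$. Choose points $x_i = (t_i,s,0)$ with distinct $t_i$. Then choose $f$ vanishing at these points with $\ker df(x_i) = \K\,\partial_t \oplus U_i$, where $U_i$ is viewed as a space of directions in the factor $\A^\ell$. The span in question contains $(\nu(t_i),0)$, $(\nu'(t_i),0)$ and $\{0\} \times U_i$ for all $i$. The vectors $\nu(t_i),\nu'(t_i)$ span $\K^{2g}$, as seen in the proof of Lemma~\ref{lem:curve}. This proves the claim.

As $I$ is irreducible, $I_1$ and $I_2$ have a common point $(f,x_1,\ldots,x_g)$. The variety $X_f$ then satisfies both conditions of Proposition~\ref{prop:criterion}.
\end{proof}

Smooth varieties thus attain the bound $2g$ for every $g \geq 3$. Our constructions do not cover smooth surfaces with $g = 3$, and for $g = 2$ they give no smooth example in any dimension. We do not know the answer to the following question.

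\begin{question}
Is there a smooth variety $X \subseteq \P^N$ with $\rgen(X) = 2$ and $\rmax(X) = 4$?
\end{question}

\end{document}
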